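\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,braket,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{{\bf X}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{A Short Proof of the Capacity Theorems for\\ Distributed Quantum Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum message is to be spread over storage nodes of given sizes so that it can be recovered from each of a given list of node subsets. Sun and Jafar determined the capacity of this problem for MDS graphs, the Fano graph, uniform intersection graphs, and certain wheel graphs. We give a short, self-contained proof of all these characterizations. Each code is certified by one matrix identity, $\X_e\Z_f^\top={\bf I}$, which also supplies its decoder. For intersection graphs, the most involved case, the identity is one application of the Cauchy--Binet formula. This replaces both the alignment analysis and the random precoding. For wheel graphs, one family of codes replaces the case analysis and gives the capacity for all node sizes and any number $N$ of nodes, which had been left open for $N\geq 6$. All converses follow from one entropy inequality.
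\end{abstract}

\section{Introduction}
The nodes of a distributed quantum memory may differ in size, and some groups of nodes may be more prone to joint failure than others. Sun and Jafar \cite{SJ} model such a memory by a storage graph, whose vertices are the nodes and whose hyperedges are the sets from which the message must be recoverable. Their main result is the characterization of the capacity for four families of graphs: MDS, wheel, Fano and intersection graphs \cite[Theorems 3--6]{SJ}. The purpose of this paper is to prove that result with less work.

Most of the effort in \cite{SJ} goes into achievability. A classical secret sharing scheme is designed, its decodability and security are checked separately, and a basis adapted to each erasure pattern turns it into a quantum CSS code \cite{CS,Steane}. For intersection graphs the checks require three alignment properties, one of them proved by term-by-term sign cancellation, followed by a Schwartz--Zippel argument over a large field. For wheel graphs the node sizes are split into regimes, each with its own mixture of codes. This covers $N\leq 5$ and wheels whose rim nodes have equal size.

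Our approach is to write down the decoders and let them determine the code. As an example, put one qubit on each of the six edges of the complete graph on four vertices, and ask that one message qubit be recoverable from the three edges at any vertex. This is the intersection graph $\sqcap_{4,2}$. Let the decoder at a vertex \emph{read} the parity of its three edges into a fresh qubit, and then \emph{flip} those edges if the parity is odd. Any two of these triples, equal or not, share an odd number of edges. A flip at one vertex therefore changes the parity at every vertex. So if $\ket{a}$ is encoded as the uniform superposition of the edge labelings with parity $a$ at all four vertices, each decoder moves $a$ into its fresh qubit and leaves the memory in a state independent of $a$.

In general, a decoding set $e$ reads with a matrix $\Z_e$ and flips with a matrix $\X_e$, and the only thing to verify is $\X_e\Z_f^\top={\bf I}$. In an intersection graph the nodes are indexed by $m$-element sets, just as the maximal minors of a matrix with $m$ rows are. We fill $\X_e$ and $\Z_f$ with such minors. Each entry of their product is then the determinant of a block triangular matrix, and can be read off.

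Several ingredients are known. The matrices $\X_e,\Z_e$ are logical operators of a CSS code supported on $e$, a standard view of erasure correction \cite{Gottesman,BT}. For one message symbol, the identity is the inner product description of span programs \cite{KW,Gal}, which Smith \cite{Smith} connected to quantum secret sharing. The graph $\sqcap_{\Delta,2}$ arises in the summoning problem \cite{HM}. Codes for it with one share per edge were given by Hayden, Nezami, Salton and Sanders \cite{HNSS} for continuous variables, and by Wu, Khalid and Sanders \cite{WKS} for qubits and even $\Delta$. The example above is the latter code in the conjugate basis. The Fano code is Steane's \cite{Steane}; see \cite{SC} for the local dimensions in which such a code exists. For MDS graphs we use polynomial codes \cite{AB,CGL}. Mixing one-qudit codes on the wheel is an idea of \cite{SJ}. Our converse shortens the one in \cite{SJ} along the lines of the entropic proof of the quantum Singleton bound \cite{CC,GHW}. Our contributions are the construction by minors, the wheel codes for all $N$, and the resulting short proof. No result of the works just cited is assumed.

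\bigskip
{\it Notation:} We write $[i:j]=\{i,\dots,j\}$, which is empty if $j<i$, and $[N]=[1:N]$. The family of $m$-subsets of $A$ is $\binom{A}{m}$. Vectors are rows, and semicolons stack rows vertically. The all-ones vector is $\bm 1$, the $i$th unit vector is $\bm u_i$, and ${\bf I},{\bf J}$ are the identity and all-ones matrices. The columns of ${\bf F}$ indexed by $S$, in increasing order, form ${\bf F}[S]$.

\section{Problem Statement}
\subsection{Preliminaries}
A quantum system $A$ has finite dimension $|A|$, a qudit has dimension $q$, and entropies are in base $q$. We use the following textbook facts \cite{Wilde}. Every channel is an isometry followed by discarding an environment. We have $H(A)\leq\log_q|A|$, and complementary parts of a pure state have equal entropy. The conditional entropy $H(A\mid B)=H(AB)-H(B)$ cannot decrease when a channel is applied to $B$ (data processing). Discarding part or all of $B$ gives strong sub-additivity and sub-additivity.

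We also use the Cauchy--Binet formula: for $m\times\Delta$ matrices ${\bf F},{\bf G}$ over a field,
\begin{equation}
\sum_{S\in\binom{[\Delta]}{m}}\det {\bf F}[S]\,\det {\bf G}[S]=\det({\bf F}{\bf G}^\top).\label{eq:cb}
\end{equation}

\subsection{Capacity Formulation}
The model is that of \cite{SJ}. A storage graph $\cG=((\lambda_1,\dots,\lambda_N),\cE)$ lists positive relative sizes for the nodes $Q_1,\dots,Q_N$, and a nonempty family $\cE$ of subsets of $[N]$. Put $\cD(e)=\{Q_i:i\in e\}$ for $e\subset[N]$. When $e\in\cE$, we call both $e$ and $\cD(e)$ a decoding set. For a set $\cQ$ of nodes, $\Lambda(\cQ)$ is the sum of their relative sizes.

A code for a message $Q_0$ consists of an encoding channel $Q_0\to Q_1\cdots Q_N$ and a decoding channel $\cD(e)\to\widehat Q_0$ for each $e\in\cE$. Encoding, discarding the nodes outside $e$, and decoding must preserve every joint pure state of $Q_0$ and a reference system $R$. The capacity $C(\cG)$ is the supremum of $\frac1\kappa\log_q|Q_0|$ over integers $q\geq2$, $\kappa\geq1$ and codes with $\log_q|Q_i|\leq\kappa\lambda_i$ for all $i$. It is written $C_u(\cG)$ when all $\lambda_i=1$.

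We say that $k$ qudits \emph{fit in} $(n_1,\dots,n_N)$ if there is a code with $|Q_0|=q^k$ and $|Q_i|\leq q^{n_i}$. Using codes with the same $q$ side by side adds their message sizes and their node sizes.

\section{Results}
Theorems \ref{thm:upper}--\ref{thm:int} carry the same numbers as their counterparts in \cite{SJ}. They are proved in Section \ref{sec:proofs}.

\subsection{Capacity Bounds for Arbitrary Storage Graphs}
\begin{theorem}\label{thm:upper}
For all $e,f\in\cE$, possibly equal,
\begin{equation}
C(\cG)\leq\Lambda(\cD(e\cap f)).\label{eq:int}
\end{equation}
Further, let $\cQ_1,\dots,\cQ_\ell$ partition the nodes. If $\cQ_2\cup\dots\cup\cQ_\ell$ and each $\cQ_1\cup\cQ_i$, $i\in[2:\ell]$, contain a decoding set, then
\begin{equation}
C(\cG)\leq\frac{\Lambda(\cQ_1)+\dots+\Lambda(\cQ_j)}{2j-1},\qquad j\in[2:\ell-2].\label{eq:wheel}
\end{equation}
\end{theorem}

For the lower bound, divide $n=n_1+\dots+n_N$ coordinates among the nodes, giving $n_i$ of them to node $i$. A matrix with $n$ columns is \emph{supported on $e$} if its columns at the nodes outside $e$ are zero.

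\begin{theorem}\label{thm:css}
Suppose that for each $e\in\cE$ there are matrices $\X_e,\Z_e\in\F_q^{k\times n}$ supported on $e$, such that
\begin{equation}
\X_e\Z_f^\top={\bf I}\qquad\mbox{for all } e,f\in\cE.\label{eq:key}
\end{equation}
Then $k$ qudits fit in $(n_1,\dots,n_N)$.
\end{theorem}

\begin{remark}
This implies the CSS bound \cite[Theorem 2]{SJ}, although we will not need that form. There one is given shares $\bm a{\bf A}+\bm b{\bf B}$, with $(\bm a,\bm b)$ uniform, such that the shares in each $e$ determine $\bm a$ and those outside $e$ are independent of $\bm a$. The recovery map is necessarily linear, and gives $\Z_e$. By independence, every value of $\bm a$ has a share vector that vanishes outside $e$. Such vectors for $\bm a=\bm u_1,\dots,\bm u_k$ form the rows of $\X_e$.
\end{remark}

\subsection{Capacities of the Four Families}
\subsubsection{MDS Graph $\mathcal{M}_{N,K}$}
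Here $\cE=\binom{[N]}{K}$, and the nodes are ordered so that $\lambda_1\leq\dots\leq\lambda_N$. If $2K\leq N$, the capacity is zero by \eqref{eq:int}.
\begin{theorem}\label{thm:mds}
If $2K>N$, then $C(\mathcal{M}_{N,K})=\lambda_1+\dots+\lambda_{2K-N}$.
\end{theorem}

\subsubsection{Wheel Graph $\mathcal{W}_N$}
Node $1$ is the hub. The decoding sets are the rim $e_1=[2:N]$ and the spokes $e_i=\{1,i\}$, $i\in[2:N]$. The rim is ordered so that $\lambda_2\leq\dots\leq\lambda_N$.
\begin{theorem}\label{thm:wheel}
For every $N\geq4$,
\[
C(\mathcal{W}_N)=\min\left(\lambda_2,\ \min_{j\in[N-2]}\frac{\lambda_1+\dots+\lambda_j}{2j-1}\right).
\]
\end{theorem}
Theorem 4 of \cite{SJ} gives this as an upper bound, with equality for $N=4$, for $N=5$, and when $\lambda_2=\dots=\lambda_N$. Equality in general is posed there as an open problem.

\subsubsection{Fano Graph $\mathcal{F}_7$}
The nodes are the seven points of the Fano plane and the decoding sets are its lines. Each line has three points, each point is on three lines, and distinct lines meet in exactly one point.
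\begin{theorem}\label{thm:fano}
$C(\mathcal{F}_7)=\min_i\lambda_i$.
\end{theorem}
This minimum is normalized to $1$ in \cite{SJ}.

\subsubsection{Intersection Graph $\sqcap_{\Delta,m}$}
For $\Delta>m$, there is one node for each $S\in\binom{[\Delta]}{m}$ and one decoding set $e_i=\{S:i\in S\}$ for each $i\in[\Delta]$. If $m=1$, the capacity is zero by \eqref{eq:int}.
\begin{theorem}\label{thm:int}
For $\Delta>m\geq2$, we have $C_u(\sqcap_{\Delta,m})=\binom{\Delta-2}{m-2}$.
\end{theorem}

\section{Examples}
These two examples illustrate the constructions and are not used in the proofs.

\subsection{Wheel Graph $\mathcal{W}_6$}
Let the nodes hold $(10,5,6,7,7,7)$ qubits. Bound \eqref{eq:wheel} with $j=4$ allows at most $28/7=4$ message qubits. The basic one-qubit code has sizes $(1,2,2,2,2,2)$. Any rim node can save a qubit at the cost of one more qubit at the hub, and when all rim nodes do so, the last two cost nothing. Four such codes fill the memory exactly:
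\[
(4,1,1,1,1,1)+(3,1,1,2,2,2)+(2,1,2,2,2,2)+(1,2,2,2,2,2)=(10,5,6,7,7,7).
\]

\subsection{Intersection Graph $\sqcap_{5,3}$}
Work over $\F_5$. For $t\in[3]$, row $t$ of $\X_{e_i}$ lists the ten maximal minors of $(\bm u_i;\bm u_t-\bm u_5;\bm 1)$, and row $t$ of $\Z_{e_j}$ lists those of $(\bm 1;\bm u_t-\bm u_4;\bm u_j)$. Only the nodes $123,124,125$ contribute to $\X_{e_1}\Z_{e_2}^\top$, which equals
\[
\begin{pmatrix}0&0&1\\1&1&2\\-1&0&1\end{pmatrix}
\begin{pmatrix}1&2&1\\0&1&0\\-1&1&0\end{pmatrix}^{\!\top}
=\begin{pmatrix}1&0&0\\5&1&0\\0&0&1\end{pmatrix}={\bf I}.
\]

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:upper}}
Fix a code and put $k=\log_q|Q_0|$. Take $RQ_0$ maximally entangled, so that $H(R)=k$. Let $P$ be the environment of the encoder, so that $RQ_1\cdots Q_NP$ is pure.

\begin{lemma}\label{lem}
Let $S,U,V$ partition $\{Q_1,\dots,Q_N,P\}$, with empty parts allowed. If $SU$ and $SV$ each contain a decoding set, then $H(S\mid U')\geq 2k-H(S)$ for every $U'\subset U$.
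\end{lemma}
\begin{proof}
Purity and data processing give $H(V)-H(SU)=H(R\mid SU)\leq H(R\mid\widehat Q_0)=-k$. Likewise $H(U)-H(SV)\leq-k$. Adding, we get $2k\leq H(S\mid U)+H(S\mid V)\leq H(S\mid U')+H(S)$.
\end{proof}

For \eqref{eq:int}, take $S=\cD(e\cap f)$, $U=\cD(e\setminus f)$ and $U'=\emptyset$. Then $k\leq H(S)\leq\kappa\Lambda(S)$.

For \eqref{eq:wheel}, let $A,B$ be the two systems $\cQ_{j+1}$ and $\cQ_{j+2}\cdots\cQ_\ell P$, named so that $H(A)\geq H(B)$. Lemma \ref{lem} applies with $V=\cQ_1$ and with $S$ any one of $B,\cQ_2,\dots,\cQ_j$. Hence
\begin{align*}
k+H(\cQ_1)&\geq H(R\cQ_1)=H(AB\cQ_2\cdots\cQ_j)\\
&=H(A)+H(B\mid A)+\sum_{i=2}^jH(\cQ_i\mid AB\cQ_2\cdots\cQ_{i-1})\\
&\geq H(A)+2k-H(B)+\sum_{i=2}^j\big(2k-H(\cQ_i)\big).
\end{align*}
Thus $(2j-1)k\leq\sum_{i=1}^jH(\cQ_i)\leq\kappa\sum_{i=1}^j\Lambda(\cQ_i)$.\hfill\qed

\subsection{Proof of Theorem \ref{thm:css}}
For $\bm a\in\F_q^k$, let $\cC_{\bm a}=\{\bm y\in\F_q^n:\bm y\Z_f^\top=\bm a\mbox{ for all }f\in\cE\}$. These sets are disjoint, and \eqref{eq:key} gives $\cC_{\bm a}=\cC_{\bm 0}+\bm a\X_e$ for every $e\in\cE$. Encode by the isometry $\ket{\bm a}\mapsto\ket{\cC_{\bm a}}$, where $\ket{\cC_{\bm a}}$ is the normalized uniform superposition over $\cC_{\bm a}$.

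The decoder for $e$ adjoins $k$ qudits in the state $\ket{\bm 0}$ and applies the two permutations
\[
\ket{\bm y}\ket{\bm c}\mapsto\ket{\bm y}\ket{\bm c+\bm y\Z_e^\top},\qquad\mbox{then}\qquad
\ket{\bm y}\ket{\bm c}\mapsto\ket{\bm y-\bm c\X_e}\ket{\bm c}.
\]
Neither involves a node outside $e$. Their effect is $\ket{\cC_{\bm a}}\ket{\bm 0}\mapsto\ket{\cC_{\bm a}}\ket{\bm a}\mapsto\ket{\cC_{\bm 0}}\ket{\bm a}$. Since $\ket{\cC_{\bm 0}}$ does not depend on $\bm a$, linearity shows that the new qudits carry the message together with its entanglement with $R$.\hfill\qed

\medskip
The formulas in Theorems \ref{thm:mds}--\ref{thm:fano} are continuous and homogeneous of degree one in the sizes. Write $\Phi$ for any one of them. For achievability it suffices to fit $\lfloor\Phi(n_1,\dots,n_N)\rfloor$ qudits in the integer sizes $n_i=\lfloor\kappa\lambda_i\rfloor$ and let $\kappa\to\infty$. The $n_i$ inherit the ordering of the $\lambda_i$.

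\subsection{Proof of Theorem \ref{thm:mds}}
Put $r=2K-N$. The converse is \eqref{eq:int} with $e=[K]$ and $f=[r]\cup[K+1:N]$.

For achievability, lower $n_{r+1},\dots,n_N$ to $n_r$, and put $k=n_1+\dots+n_r$ and $\tau=(N-K)n_r$. There are now $n=k+2\tau$ coordinates, and at most $\tau$ of them lie outside any decoding set. Label the coordinates by distinct elements of a field $\F_q$, and identify each polynomial of degree less than $k+\tau$ with its vector of values.

Each $f\in\cE$ has at least $k+\tau$ coordinates. Interpolation therefore gives a matrix $\Z_f$ supported on $f$ that extracts the coefficients of $x^\tau,\dots,x^{\tau+k-1}$. For $s\in[k]$, let row $s$ of $\X_e$ be $x^{\tau+s-1}-\rho(x)$, where $\rho$ has degree less than $\tau$ and agrees with $x^{\tau+s-1}$ at the coordinates outside $e$. Then $\X_e$ is supported on $e$, and \eqref{eq:key} holds.\hfill\qed

\subsection{Proof of Theorem \ref{thm:wheel}}
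The bounds $\lambda_1$ and $\lambda_2$ follow from \eqref{eq:int}, since $e_2\cap e_3=\{1\}$ and $e_1\cap e_2=\{2\}$. The other bounds are \eqref{eq:wheel} with $\cQ_i=\{Q_i\}$. For achievability, let $q$ be a prime dividing $N-2$.

\paragraph{\it One qudit.} Fix $L\subset[2:N]$, and let $h_i=1$ for $i\in L$ and $h_i=0$ otherwise. Give each node a square matrix over $\F_q$, indexed by the decoding sets that contain it:
\[
{\bf M}_1={\bf J}-\mathrm{diag}(h_2,\dots,h_N)\ \mbox{ on }e_2,\dots,e_N,\qquad
{\bf M}_i=\begin{pmatrix}1&1\\1&h_i\end{pmatrix}\ \mbox{ on }e_1,e_i\quad(i\geq2).
\]
Then $\sum_{i\in e\cap f}{\bf M}_i(e,f)=1$ for all $e,f\in\cE$. Indeed, the sum is a single $1$ if $e\neq f$, it is $(1-h_i)+h_i$ if $e=f$ is the spoke $e_i$, and it is $N-1=1$ if $e=f$ is the rim.

Factor ${\bf M}_i(e,f)=\bm x_{e,i}\bm z_{f,i}^\top$ using vectors of length $\mathrm{rank}\,{\bf M}_i$, and set $\bm x_{e,i}=\bm z_{e,i}=\bm 0$ for $i\notin e$. The rows $\X_e=(\bm x_{e,1},\dots,\bm x_{e,N})$ and $\Z_e=(\bm z_{e,1},\dots,\bm z_{e,N})$ satisfy \eqref{eq:key}. So one qudit fits, with node $i$ using $\mathrm{rank}\,{\bf M}_i$ qudits. This is $2-h_i$ at rim node $i$, and at most $1+|L|$ at the hub. If $L$ is the whole rim, the hub uses at most $N-2$ qudits, because every row of ${\bf M}_1$ then sums to $N-2=0$.\footnote{The component codes of \cite{SJ} have the sizes given by $L=\emptyset$, by $L=[2:N]$, and, for $N=5$, by $L=\{2\}$. In the version we consulted, the last of these has a misprint that lets nodes $3,4,5$ learn the secret. Replacing $a+b_2+b_3$ by $b_1+b_2+b_3$ repairs it.}

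\paragraph{\it Many qudits.} Let $k=\lfloor\Phi(n_1,\dots,n_N)\rfloor$. Lower $n_{N-1}$ and $n_N$ to $n_{N-2}$, which leaves $\Phi$ unchanged, and put $d_i=\max(2k-n_i,0)$ for $i\geq2$. Since $k\leq n_2$,
\[
k\geq d_2\geq\dots\geq d_{N-2}=d_{N-1}=d_N.
\]
For each $s\in[k]$, store one qudit using $L_s=\{i\in[2:N]:d_i\geq s\}$. Rim node $i$ belongs to exactly $d_i$ of these sets, so it uses $2k-d_i\leq n_i$ qudits. Each $L_s$ is either the whole rim or a subset of $[2:N-3]$. In both cases it costs the hub at most $1+|L_s\cap[2:N-2]|$ qudits. Let $j-1$ be the number of positive terms among $d_2,\dots,d_{N-2}$. The hub uses at most
\[
k+d_2+\dots+d_{N-2}=(2j-1)k-(n_2+\dots+n_j)\leq n_1
\]
qudits, because $k\leq(n_1+\dots+n_j)/(2j-1)$.\hfill\qed

\subsection{Proof of Theorem \ref{thm:fano}}
Every point is the intersection of two lines, so \eqref{eq:int} gives the converse. Over $\F_2$, let $\X_e=\Z_e$ be the indicator vector of the line $e$. Then \eqref{eq:key} holds because $|e\cap f|\in\{1,3\}$. Thus one qubit fits in $(1,\dots,1)$. Use $\min_i n_i$ copies of this code.\hfill\qed

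\subsection{Proof of Theorem \ref{thm:int}}
Put $k=\binom{\Delta-2}{m-2}$. The converse is \eqref{eq:int}, since $|e_1\cap e_2|=k$.

For achievability, let $q$ be a prime dividing $\Delta$. For $i\in[\Delta]$ and $T\in\binom{[\Delta-2]}{m-2}$, define the $m\times\Delta$ matrices over $\F_q$
\[
{\bf F}_{i,T}=\begin{pmatrix}\bm u_i\\(\bm u_t-\bm u_\Delta)_{t\in T}\\\bm 1\end{pmatrix},\qquad
{\bf G}_{i,T}=\begin{pmatrix}\bm 1\\(\bm u_t-\bm u_{\Delta-1})_{t\in T}\\\bm u_i\end{pmatrix},
\]
with the middle rows in increasing order of $t$. Let $\X_{e_i}$ and $\Z_{e_i}$ have one row for each of the $k$ sets $T$, one column for each node $S$, and entries
\[
\X_{e_i}(T,S)=\det{\bf F}_{i,T}[S],\qquad\Z_{e_i}(T,S)=\det{\bf G}_{i,T}[S].
\]
If $i\notin S$, then $\bm u_i$ vanishes on $S$ and both determinants are zero. So both matrices are supported on $e_i$. By \eqref{eq:cb}, the $(T,T')$ entry of $\X_{e_i}\Z_{e_j}^\top$ is
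\begin{equation}
\det\big({\bf F}_{i,T}{\bf G}_{j,T'}^\top\big)
=\det\begin{pmatrix}1&*&*\\\bm 0&(\delta_{tt'})_{t\in T,\,t'\in T'}&*\\0&\bm 0&1\end{pmatrix},\label{eq:tri}
\end{equation}
where $\delta$ is the Kronecker delta, and the lower left entry is $\bm 1\bm 1^\top=\Delta=0$. If $T=T'$, the middle block is the identity (it is absent when $m=2$). Otherwise it has a zero row. Hence \eqref{eq:key} holds, and $k$ qudits fit with one qudit per node.\hfill\qed

\begin{remark}\label{rem:field}
The choice of $q$ is only a convenience. Let $\bm v\in\F_q^\Delta$ have nonzero entries that sum to zero. For any $q\geq3$, one can take $v_1=\dots=v_{\Delta-2}=1$ and $v_{\Delta-1}\notin\{0,2-\Delta\}$, and solve for $v_\Delta$. In ${\bf F}_{i,T}$, replace the first row by $\bm u_i/v_i$ and the middle rows by $\bm u_t-(v_t/v_\Delta)\bm u_\Delta$. In ${\bf G}_{i,T}$, replace the first row by $\bm v$. Then \eqref{eq:tri} still holds. In particular, one qutrit per node attains the uniform capacity of every intersection graph.
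\end{remark}

\section{Discussion and Open Problems}
We have derived the four capacity theorems of \cite{SJ} from Lemma \ref{lem} and the identity \eqref{eq:key}. The shorter proof also completes the wheel graph characterization, and it provides the optimal intersection graph codes over small fields that \cite{SJ} asks about. One price is paid for brevity: our single MDS code uses a field that grows with $\kappa$, while the layered code of \cite{SJ} needs only $q\geq N$. This has no effect on the capacity. We have not revisited the classification of small, feasible and maximal graphs in \cite{SJ}. We close with three questions, of which the first two are from \cite{SJ}.
\begin{enumerate}
\item Do the codes of Theorem \ref{thm:css} approach the capacity of every storage graph?
\item How does $C(\sqcap_{\Delta,m})$ depend on the node sizes when they are unequal?
\item For which odd $\Delta$ and which $m$ does one qubit per node attain $C_u(\sqcap_{\Delta,m})$? Our proof covers all even $\Delta$, while the case $(\Delta,m)=(3,2)$ is impossible \cite{GBP}.
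\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{SJ} H. Sun and S. A. Jafar, ``On the capacity of distributed quantum storage,'' arXiv:2510.10568, 2025.
\bibitem{CS} A. R. Calderbank and P. W. Shor, ``Good quantum error-correcting codes exist,'' \emph{Phys. Rev. A}, vol. 54, p. 1098, 1996.
\bibitem{Steane} A. Steane, ``Multiple-particle interference and quantum error correction,'' \emph{Proc. R. Soc. Lond. A}, vol. 452, p. 2551, 1996.
\bibitem{Gottesman} D. Gottesman, ``Theory of quantum secret sharing,'' \emph{Phys. Rev. A}, vol. 61, 042311, 2000.
\bibitem{BT} S. Bravyi and B. Terhal, ``A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes,'' \emph{New J. Phys.}, vol. 11, 043029, 2009.
\bibitem{KW} M. Karchmer and A. Wigderson, ``On span programs,'' in \emph{Proc. 8th Structure in Complexity Theory Conference}, 1993.
\bibitem{Gal} A. G\'al, ``A characterization of span program size and improved lower bounds for monotone span programs,'' \emph{Computational Complexity}, vol. 10, 2001.
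\bibitem{Smith} A. Smith, ``Quantum secret sharing for general access structures,'' arXiv:quant-ph/0001087, 2000.
\bibitem{HM} P. Hayden and A. May, ``Summoning information in spacetime, or where and when can a qubit be?'' arXiv:1210.0913, 2012.
\bibitem{HNSS} P. Hayden, S. Nezami, G. Salton, and B. C. Sanders, ``Spacetime replication of continuous variable quantum information,'' arXiv:1601.02544, 2016.
\bibitem{WKS} Y.-D. Wu, A. Khalid, and B. C. Sanders, ``Efficient code for relativistic quantum summoning,'' arXiv:1711.10594, 2017.
\bibitem{SC} X. Song and R. Cao, ``Arithmetic of qudit dimensions governs erasure correction on the Fano plane and stabilizer-state entanglement,'' arXiv:2610.18905, 2026.
\bibitem{AB} D. Aharonov and M. Ben-Or, ``Fault-tolerant quantum computation with constant error,'' in \emph{Proc. 29th ACM STOC}, 1997.
\bibitem{CGL} R. Cleve, D. Gottesman, and H.-K. Lo, ``How to share a quantum secret,'' \emph{Phys. Rev. Lett.}, vol. 83, p. 648, 1999.
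\bibitem{CC} N. J. Cerf and R. Cleve, ``Information-theoretic interpretation of quantum error-correcting codes,'' \emph{Phys. Rev. A}, vol. 56, p. 1721, 1997.
\bibitem{GHW} M. Grassl, F. Huber, and A. Winter, ``Entropic proofs of Singleton bounds for quantum error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 6, 2022.
\bibitem{Wilde} M. M. Wilde, \emph{Quantum Information Theory}, 2nd ed. Cambridge University Press, 2017.
\bibitem{GBP} M. Grassl, T. Beth, and T. Pellizzari, ``Codes for the quantum erasure channel,'' \emph{Phys. Rev. A}, vol. 56, p. 33, 1997.
\end{thebibliography}
\end{document}
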